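\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\CC}{\mathcal C}
\newcommand{\FF}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Counting ordered NIP structures without heredity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hereditary class of permutations or ordered graphs is NIP exactly when it has at most exponential growth. We study what remains of this connection for arbitrary classes. We prove that every NIP class of finite ordered structures has at most $(\log m)^{O(m)}$ members of size $m$, where the size counts elements and tuples outside the orders. In particular, every class of permutations of factorial growth has the independence property, and no NIP class contains an ordering of every cubic graph. The underlying result is an induced version of the Stanley--Wilf theorem: permutations that exclude a fixed grid of empty and non-empty cells number at most $(\log n)^{O(n)}$. We also show that, in contrast to the Stanley--Wilf theorem, their number can be superexponential.
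\end{abstract}

\section{Introduction}

Hereditary classes of ordered graphs come in two kinds. Simon and Toru\'nczyk~\cite{ST}, and independently Bonnet, Giocanti, Ossona de Mendez and Thomass\'e, proved that such a class either has bounded twin-width, is NIP and has $2^{O(n)}$ members with $n$ elements, or else is not NIP and has at least factorial growth (see the joint paper~\cite{tww4}). The same holds for all ordered binary structures. For permutations, seen as sets with two orders, this includes the Stanley--Wilf conjecture, proved by Marcus and Tardos~\cite{MT}.

Both NIP and growth make sense for any class of finite structures. The known link between them, however, goes through twin-width, and it breaks when the class is not hereditary. Consider the sets $[k]\times[k]$ with their two lexicographic orders. This class of permutations is NIP, since it is defined on pairs of elements of linear orders. Yet every permutation is an induced substructure of one of its members, so it has unbounded twin-width.

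Does NIP alone restrict the number of structures in a class? Without an order it need not, even for very sparse structures: the class of cubic graphs is NIP and has $n^{n/2-o(n)}$ unlabelled members with $n$ vertices, for even $n$. We show that in the presence of an order it does.

\subsection*{Main result}

Fix a finite relational signature in which at least one symbol is designated as an order. An \emph{ordered structure} interprets each designated symbol as a linear order. Its \emph{size} is the number of its elements plus the number of tuples in the remaining relations. Thus a permutation of $[n]$ has size $n$, and an ordered graph of bounded average degree has size $O(n)$.

\begin{theorem}\label{thm:main}
Let $\CC$ be any class of finite ordered structures, hereditary or not. If $\CC$ is NIP, then it has at most $(\log m)^{O(m)}$ members of size at most $m$, up to isomorphism.

More precisely, there is a finite set $\Phi$ of existential formulas, depending only on the signature, such that for all $d\ge2$ and $m\ge4$ there are at most $2^{O(m\cdot d\log d\cdot\log\log m)}$ ordered structures of size at most $m$ in which every formula of $\Phi$ has VC-dimension at most $d$.
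\end{theorem}

So for structures of linear size, factorial growth forces the independence property in every class.

The theorem reduces to a statement about permutations and one formula. Write a permutation $\pi$ as a word $\pi(1)\cdots\pi(n)$. Its \emph{dimension} is the largest $d$ for which there are disjoint intervals of values $I_1,\dots,I_d$ with the following property: for each $A\subseteq[d]$, some interval of positions contains a value from $I_a$ exactly when $a\in A$. Let $p_d(n)$ be the number of permutations of $[n]$ of dimension at most $d$.

\begin{theorem}\label{thm:perm}
The following hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{it:upper} For $d\ge2$ and $n\ge4$, we have $p_d(n)\le 2^{O(n\cdot d\log d\cdot\log\log n)}$.
\item\label{it:large} For every $\varepsilon>0$ there is $c>0$ such that, for large $n$, every set of at least $(n!)^\varepsilon$ permutations of $[n]$ contains one of dimension at least $c\log n/\log\log n$.
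\item\label{it:lower} There is a constant $d$ such that $p_d(n)^{1/n}\to\infty$.
\end{enumerate}
\end{theorem}

There are only $O(n^2)$ intervals of positions, so no permutation has dimension above $O(\log n)$. Hence~\ref{it:large} is optimal up to the factor $\log\log n$. Items~\ref{it:upper} and~\ref{it:lower} together give a growth rate strictly between exponential and factorial, a range that no hereditary class of permutations can occupy.

Theorem~\ref{thm:perm} can be phrased with forbidden configurations. A $0$-$1$ matrix $P$ with $k$ rows and $l$ columns is an \emph{induced interval minor} of $\pi$ if there are non-empty intervals of values $I_1<\dots<I_k$ and of positions $J_1<\dots<J_l$ such that $\pi(J_b)\cap I_a\ne\emptyset$ if and only if $P_{ab}=1$. For matrices $P$ consisting of ones, the Stanley--Wilf theorem says that only exponentially many permutations exclude $P$.

\begin{corollary}\label{cor:minor}
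For every $0$-$1$ matrix $P$, at most $(\log n)^{O(n)}$ permutations of $[n]$ exclude $P$ as an induced interval minor. For some $P$ their number is $2^{\omega(n)}$.
\end{corollary}

The second consequence concerns adding an order to a graph. Cubic graphs have unbounded twin-width~\cite{tww2}, so they cannot be ordered so as to form a \emph{monadically} NIP class. In fact they cannot be ordered so as to form an NIP class at all.

\begin{corollary}\label{cor:cubic}
Let $\CC$ be an NIP class of ordered graphs. For even $n$, the fraction of cubic graphs on $[n]$ that have an ordering in $\CC$ is at most $n^{-n/2+o(n)}$.
\end{corollary}

\paragraph{What is not proved.}
These results fall short of a full non-hereditary version of the theorem of~\cite{ST}. We do not know whether NIP forces exponential growth. Theorem~\ref{thm:perm}\ref{it:lower} shows only that the formula we use cannot force it, and we do not claim that the class constructed there is NIP. Our bound is in terms of size, so it is weak for dense structures. We also give no algorithm for model-checking.

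\subsection*{Related work}

\paragraph{Enumerative combinatorics.}
Klazar~\cite{Kla} reduced the Stanley--Wilf conjecture to an extremal problem on matrices, which was solved in~\cite{MT}. Fox~\cite{Fox} introduced interval minors in this context. These arguments, and their extensions in~\cite{ST,tww4}, use that contracted matrices stay sparse. This fails for bounded dimension, as the example of $[k]\times[k]$ shows.

\paragraph{VC-dimension of sets of permutations.}
Raz~\cite{Raz} defined a VC-dimension for a \emph{set} of permutations, through its restrictions to subsets of positions. Cibulka and Kyn\v{c}l~\cite{CK} showed that sets of bounded VC-dimension in this sense are at most slightly superexponential, and obtained superexponential examples from Davenport--Schinzel sequences. Our dimension is a different notion, attached to a single permutation. Our lower bound also rests on Davenport--Schinzel sequences. The words in Section~\ref{sec:words} are a version of the construction of Hart and Sharir~\cite{HS}, in the matrix form used by F\"uredi and Hajnal~\cite{FH}. What is new there is the bound on their dimension and the iteration in Section~\ref{sec:lower}.

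\paragraph{NIP and monadic NIP.}
For hereditary classes the two notions coincide, by Braunfeld and Laskowski~\cite{BL}. Monadically NIP graph classes are now known to have almost linear neighbourhood complexity~\cite{DMMPT} and fixed-parameter tractable first-order model-checking~\cite{DMT}. These results need tameness under arbitrary colourings, so they do not apply to the example above.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$. Logarithms are binary.

\paragraph{VC-dimension.}
A family $\FF$ of sets \emph{shatters} a set $A$ if every subset of $A$ has the form $A\cap X$ with $X\in\FF$. Its \emph{VC-dimension} is the largest size of a shattered set.

\begin{lemma}[Sauer~\cite{Sau}, Shelah~\cite{She}]\label{lem:sauer}
If $\FF$ has VC-dimension at most $d$ and $|A|\le s$, then there are at most $(s+1)^d$ sets of the form $A\cap X$ with $X\in\FF$.
\end{lemma}

\paragraph{NIP.}
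The VC-dimension of a first-order formula $\varphi(\bar x;\bar y)$ in a structure $S$ is that of the family of sets $\{\bar a: S\models\varphi(\bar a;\bar b)\}$, for all $\bar b$. A class $\CC$ is \emph{NIP} if every formula has bounded VC-dimension on $\CC$. Otherwise $\CC$ has the \emph{independence property}.

\paragraph{Words and traces.}
We consider words over ordered alphabets. A set $I$ of letters \emph{occurs} in a set $J$ of positions if some position in $J$ carries a letter of $I$. Given disjoint sets of letters $I_1,\dots,I_r$, the \emph{trace} of $J$ is the set of all $a\in[r]$ such that $I_a$ occurs in $J$. We take traces of intervals of positions, including the empty one. The sets $I_1,\dots,I_r$ are \emph{shattered} if there are $2^r$ traces. The \emph{dimension} of a word is the largest number of disjoint intervals of letters that are shattered. For permutations this is the definition given above.

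The \emph{restriction} of a word to a set of letters is obtained by erasing all other letters. It does not change the traces on sets of retained letters. A \emph{run} is a maximal interval of equal letters. We will use two simple facts.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} The intervals containing a given position have at most $(r+1)^2$ traces. Indeed, such a trace is the union of a left and a right part, each ranging over a chain of subsets of $[r]$.
\item\label{T2} If $I_a=I_a^1\cup\dots\cup I_a^t$ for all $a$, then the number of traces is at most the product over $j\in[t]$ of the numbers of traces on $I_1^j,\dots,I_r^j$.
\end{enumerate}

\section{Proof outline}

The upper bound is an encoding argument. A word over $K$ letters needs $\log K$ bits per position in general. If the sets of letters seen in its intervals form a family of VC-dimension at most $d$, then $O(\log d)$ bits per position suffice, plus a table of size polynomial in $K$. For a word of length $n$ we can afford the table when $K$ is a small power of $n$. We therefore split the values of a permutation into that many intervals, encode the resulting word, and recurse. There are $O(d\log\log n)$ rounds. This is done in Section~\ref{sec:upper}. The extension to all ordered structures and the corollaries follow in Section~\ref{sec:structures}.

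For the lower bound we repeatedly interleave many independently chosen permutations from the previous round. Swapping adjacent entries of the interleaving gains a constant number of bits per position in every round. The difficulty is to keep the dimension bounded independently of the number of rounds. We need an interleaving in which any two of the permutations alternate a bounded number of times, and whose own dimension is bounded. Section~\ref{sec:words} constructs it, and Section~\ref{sec:lower} carries out the iteration.

\section{Permutations of bounded dimension}\label{sec:upper}

In this section we prove items~\ref{it:upper} and~\ref{it:large} of Theorem~\ref{thm:perm}. Fix $d\ge2$. For a word $w$, let $\FF(w)$ be the family of the sets of letters that appear in the intervals of $w$.

\begin{lemma}\label{lem:word}
The number of words $w$ of length $n$ over $[K]$ for which $\FF(w)$ has VC-dimension at most $d$ is at most
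\[2^{K(K+1)^d+K+O(n\log d)}.\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sauer}, the family $\FF=\FF(w)$ has at most $(K+1)^d$ members, so it can be listed with $K(K+1)^d$ bits. Choose $h$ with $n\le2^h<2n$. For each dyadic interval $J\subseteq[2^h]$, let $A_J\in\FF$ be the set of letters in $J\cap[n]$. The sets $A_J$ with $|J|=1$ determine $w$.

We specify the sets $A_J$ from the top down. The first takes $K$ bits. Suppose that $|J|=2^j$ with $j\ge1$, and that $A_J$ is known. Then $|A_J|\le2^j$, and the set for either half of $J$ is a member of $\FF$ contained in $A_J$. By Lemma~\ref{lem:sauer} it takes at most $\min(2^j,d(j+1))$ bits. The total is at most
\[\sum_{j=1}^h2^{h-j+1}\min\bigl(2^j,d(j+1)\bigr)\le4n\sum_{j\ge1}\min\bigl(1,d(j+1)2^{-j}\bigr).\]
The terms with $j\le2\log d$ contribute at most $2\log d$ to the last sum. The others are bounded by the summable sequence $(j+1)2^{-j/2}$.
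\end{proof}

\begin{proposition}\label{prop:upper}
For all $n\ge1$ and all integers $t\ge0$,
\[\frac{\log p_d(n)}n\le O(d+t\log d)+e^{-t/(2d+2)}\log n.\]
\end{proposition}

\begin{proof}
For real $x\ge1$, let $H(x)$ be the maximum of $\frac1n\log p_d(n)$ over $1\le n\le x$. Since $p_d(n)\le n^n$, we have $H(x)\le\log x$. Put $\gamma=1-1/(2d+2)$.

Let $n\ge16^{d+1}$ and $K=\lfloor n^{1/(d+1)}\rfloor-1$. Split $[n]$ into $K$ intervals whose lengths $n_1,\dots,n_K$ differ by at most one. As $K\ge\frac12n^{1/(d+1)}$, we get
\[n_i\le2n/K\le4n^{1-1/(d+1)}\le n^\gamma.\]
Let $\pi$ have dimension at most $d$. It is determined by its restrictions to the $K$ intervals, together with the word $w$ over $[K]$ that records the interval containing each $\pi(j)$. Each restriction has dimension at most $d$, and $\FF(w)$ has VC-dimension at most $d$. Since $K(K+1)^d\le n$, Lemma~\ref{lem:word} gives
\[\log p_d(n)\le O(n\log d)+\sum_i\log p_d(n_i)\le n\bigl(O(\log d)+H(n^\gamma)\bigr).\]
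Hence $H(x)\le\max\bigl(4(d+1),\,O(\log d)+H(x^\gamma)\bigr)$ for all $x\ge1$. Iterating $t$ times yields
$H(n)\le4(d+1)+O(t\log d)+\gamma^t\log n$.
\end{proof}

Taking $t=\lceil(2d+2)\ln\log n\rceil$ proves item~\ref{it:upper}. For item~\ref{it:large}, suppose that $p_d(n)\ge(n!)^\varepsilon$, where $\varepsilon<1$, and take $t=\lceil(2d+2)\ln(2/\varepsilon)\rceil$. Then $(\varepsilon/2-o(1))\log n\le O_\varepsilon(d\log d)$, so $d=\Omega_\varepsilon(\log n/\log\log n)$.

\section{From permutations to ordered structures}\label{sec:structures}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Identify the domain of a structure with $[n]$ using one of its orders, denoted $\le$. Every other order $\le'$ is described by a permutation of $[n]$. The dimension of this permutation is at most $d$ whenever the formula
\[\varphi(x_1,x_2;y_1,y_2)\ \equiv\ \exists z\ \ x_1\le' z\le' x_2\ \wedge\ y_1\le z\le y_2\]
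has VC-dimension at most $d$. Put these formulas in $\Phi$.

Now let $R$ be one of the remaining relations, of arity $k$ and with $s$ tuples. For $i\in[k]$, let $\le_i$ compare tuples first by the $i$th coordinate and then lexicographically. Let $\pi_i$ be the permutation of $[s]$ that maps the lexicographic rank of a tuple of $R$ to its rank under $\le_i$. Put in $\Phi$ the formula
\[\varphi_{R,i}(\bar x_1,\bar x_2;\bar y_1,\bar y_2)\ \equiv\ \exists\bar z\ \ R(\bar z)\ \wedge\ \bar x_1\le_i\bar z\le_i\bar x_2\ \wedge\ \bar y_1\le_{\rm lex}\bar z\le_{\rm lex}\bar y_2.\]
If it has VC-dimension at most $d$, then $\pi_i$ has dimension at most $d$. The relation $R$ is determined by the permutations $\pi_i$ and, for each $i$, the non-decreasing list of the $i$th coordinates of its tuples. There are at most $2^{n+s}$ such lists.

So a structure of size at most $m$ is determined by $O(m)$ bits and a bounded number of permutations, each of length at most $m$ and of dimension at most $d$. Theorem~\ref{thm:perm}\ref{it:upper} gives the second assertion. The first follows, since the formulas of $\Phi$ have bounded VC-dimension on an NIP class.
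\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cubic}]
An ordered cubic graph with $n$ vertices has size $4n$. Hence at most $n!\,(\log n)^{O(n)}$ cubic graphs on $[n]$ have an ordering in $\CC$. The total number of cubic graphs on $[n]$ is $n^{3n/2}2^{-O(n)}$~\cite{Bol}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:minor}]
A permutation of dimension at most $d$ excludes the matrix with $d+1$ rows and all possible columns. So the second assertion follows from Theorem~\ref{thm:perm}\ref{it:lower}, proved below. For the first, it suffices to show that every permutation of large dimension contains $P$.

For large $s$ there is an $s\times s$ matrix $Q$ with distinct columns that contains $P$ as a submatrix after any reordering of its rows and columns. Indeed, a random matrix has $\Omega(s^2)$ disjoint blocks of the shape of $P$, so it fails for a given reordering with probability $2^{-\Omega(s^2)}$, and there are only $(s!)^2$ reorderings.

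Suppose that $I_1,\dots,I_d$ are shattered. Pick one interval of positions for each non-empty trace. By~\ref{T1}, each position lies in at most $(d+1)^2$ of them, so at least $(2^d-1)/(d+1)^2$ of them are pairwise disjoint. For large $d$, their traces shatter some $s$ indices, by Lemma~\ref{lem:sauer}. Thus a reordering of $Q$ is an induced interval minor, and so is $P$.
\end{proof}

\section{Words with few alternations}\label{sec:words}

In this section we construct the words used for interleaving. Here and in Section~\ref{sec:lower}, all implicit constants are absolute. In particular, they do not depend on the parameters of the constructions.

When $r$ sets of letters are under consideration, \emph{few} means at most a fixed polynomial in $r$. To show that there are few traces, we may \emph{cut} the word at few positions. By~\ref{T1}, the intervals containing a cut have few traces. It then remains to count traces in each \emph{zone}, that is, each maximal interval containing no cut.

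\subsection{Stars and chains}

A \emph{hierarchy} is a rooted tree of intervals of letters. Its root is the whole alphabet, its leaves are single letters, and the children of a node partition it. Disjoint non-empty intervals $I_1,\dots,I_r$ form a \emph{star} if they lie in a node $C$ and no child of $C$ meets two of them. They form a \emph{chain} if there are nodes $C_1\supsetneq\dots\supsetneq C_{r+1}$ with $I_a\subseteq C_a\setminus C_{a+1}$ for all $a$.

\begin{lemma}\label{lem:starchain}
For every $r$ there is $R$ such that, in any hierarchy, among $R$ disjoint non-empty intervals there are $r$ that form a star or a chain.
\end{lemma}

\begin{proof}
Suppose there is no star of $r$ intervals. Consider $s\ge2$ of the intervals and the lowest node $C$ containing them all. If every child of $C$ contains at most $s'$ of them, then it meets at most $s'+2$, so every $(s'+2)$th interval belongs to a common star. Hence some child contains at least $s/r-2$ of the intervals, but not all of them.

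Repeat this step three times, reaching a node $C'$. At least three intervals have been dropped, and at most two of these meet $C'$. This gives an interval in $C\setminus C'$, while $C'$ still contains many intervals. Continuing inside $C'$ produces a chain.
\end{proof}

Consequently, a family of words has bounded dimension if, for suitable hierarchies, stars and chains have few traces.

\subsection{The construction}

Fix an even $F\ge2$. For $i\ge0$ and $m\ge2$ we define a $0$-$1$ matrix $M(i,m)$ with ordered rows and columns. We identify a column with the set of rows in which it has a one. Some columns are \emph{special} and the others are \emph{ordinary}. Every row will lie in one special and $i$ ordinary columns. Every special column will have $m$ rows, and the last column will be special.

The matrix $M(0,m)$ has $m$ rows and one special column containing them all. For $i\ge1$, define $T_m,\dots,T_1$ in this order by
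\[f_m=F,\qquad T_j=M(i-1,f_j),\qquad f_{j-1}=f_j\cdot(\text{number of special columns of }T_j).\]
Start with a copy of $T_1$. For $j=1,\dots,m-1$, insert a new copy of $T_{j+1}$, on new rows, immediately after each special column of each copy of $T_j$. Finally, insert $F$ new columns, called \emph{leaves}, immediately after each special column of each copy of $T_m$.

The copies are the \emph{children} of $M(i,m)$, and a copy of $T_j$ has \emph{depth} $j$. Whatever is inserted after a column $c$, directly or in later steps, lies \emph{below} $c$. A child lying below a column of another child is a \emph{descendant} of it. A special column of a child of depth $j$ has $f_j$ rows and $f_j$ leaves below it. Add its $k$th row to the $k$th of these leaves, for each $k$.

The leaves are the special columns of $M(i,m)$. Order the rows first by the depth of their child, then by the left-to-right order of the children of that depth, and then as in the child. Thus each leaf has exactly one row of each depth, and these appear in order of depth.

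Now fix $N\ge2$ and put $M=M(N-1,F)$. Let $W$ be the word obtained by reading the columns of $M$ from left to right, listing the rows of each column in increasing order. Its letters are the rows, and each occurs $N$ times. We also regard a column as an interval of positions of $W$. Its length is a multiple of $F$.

The \emph{components} are $M$, its children, their children, and so on. A copy of some $M(i,m)$ has \emph{level} $i$. We identify a component with its set of rows. The components and the single rows form a hierarchy, in which the children of a component of level $0$ are its rows.

The columns of a component $C$ are its \emph{own} columns. They are special or ordinary in $C$ as in the matrix of which $C$ is a copy. Each special column $c$ of $C$ is followed by a \emph{gap}. The gaps of $M$ are empty. If $C$ is a child of $D$, the gap of $c$ consists of the columns of $D$ below $c$, together with the gaps of the leaves of $D$ among them. The own columns and gaps of $C$ form an interval, the \emph{range} of $C$. The following properties are immediate by induction on the levels.
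\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} A special column of $C$ contains at most one row from each child of $C$. An ordinary column of $C$ is directly followed by an own column of $C$.
\item\label{W2} Letters of $C$ occur only in its range. If a special column of $C$ reads $r_1\cdots r_m$, then its gap, restricted to $C$, reads $r_1^e\cdots r_m^e$ for some $e\ge0$.
\item\label{W3} Let $C\subsetneq D$ be components. The own columns of $C$ are ordinary in $D$. Each gap of $C$ ends with a special column of $D$ followed by its gap. Each special column of $D$ lies, together with its gap, in one gap of $C$ or outside the range of $C$.
\end{enumerate}

\begin{lemma}\label{lem:runs}
The restriction of $W$ to any two letters has at most $11$ runs.
\end{lemma}

\begin{proof}
Let $C$ be the smallest component containing both letters. They lie in different children of $C$. If $C$ has positive level, then either these children have disjoint ranges or one lies in a single gap of the other. So the occurrences in ordinary columns of $C$ form at most three runs. By~\ref{W2}, each letter has one more occurrence in a special column of $C$, and at most one more run in its gap. Inserting these four runs adds at most eight.
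\end{proof}

Let $D_0\subset D_1\subset\dots\subset D_k$ be nodes of a hierarchy, each a child of the next, and let $I\subseteq D_k\setminus D_0$ be an interval. The \emph{slices} of $I$ are the intervals $I\cap(D_\ell\setminus D_{\ell-1})$. All non-empty slices but at most two are \emph{full}, meaning that they consist of all letters of $D_\ell$ on one side of $D_{\ell-1}$.

\begin{lemma}\label{lem:gaps}
Let $C\subsetneq C^+$ be components and let $I\subseteq C^+\setminus C$ be an interval. Call a gap of $C$ \emph{clear} if $I$ does not occur in it. Call it \emph{early} if $I$ occurs in it no later than in the first special column of $C^+$ that it contains.

The gaps of $C$ can be partitioned into $O(1)$ classes of consecutive gaps, so that each class is a single gap, or has only clear gaps, or has only early gaps.
\end{lemma}

\begin{proof}
Slice $I$ along the path from $C$ to $C^+$. Consider a slice $I'\subseteq D\setminus D'$, where $D'$ is the child of $D$ containing $C$.

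Suppose that $I'$ occurs in a gap of $C$. The occurrence lies in a leaf of $D$, in the gap of such a leaf, or in an own column of a descendant of $D'$. In each case the same letter occurs in a leaf of $D$ within the same gap of $C$. Moreover, by~\ref{W3}, every gap of $C$ contains a leaf of $D$, and the first one comes no later than the first special column of $C^+$. So a gap is clear if none of its leaves of $D$ meets $I'$, and early if all of them do.

We determine which leaves of $D$ in the range of $D'$ meet $I'$. If $I'$ is full, then all of them do or none does, according to whether the depth of $D'$ is extreme on the relevant side. In general, $I'$ consists of a sequence of consecutive whole children of $D$ and of parts of at most two further children.
\begin{itemize}
\item The leaves met by the whole children form at most two intervals.
\item Suppose $D'$ is a descendant of a child $E$. Then the range of $D'$ lies below a single column of $E$, whose rows are assigned to the leaves in increasing order. So a part of $E$ meets an interval of these leaves.
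\item If a child $E$ is a descendant of $D'$, it occurs in at most one gap of $C$. Any other child does not occur in the range of $D'$.
\end{itemize}
Thus the lemma holds for each slice, and with one class for full slices. Take the common refinement.
\end{proof}

\begin{proposition}\label{prop:W}
The word $W$ has dimension $O(1)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:starchain}, it suffices to show that stars and chains have few traces.

\medskip\noindent\emph{Stars.}
Let $I_1,\dots,I_r$ be a star in a component $C$. By~\ref{W2}, the set of letters of $C$ in an interval of $W$ is the union of the sets of letters in two intervals of the word formed by the own columns of $C$. So we may work in the latter word. At level $0$ it is increasing and there are few traces. Let $C$ be a copy of $M(i,m)$ with $i\ge1$. Label each position with the depth of the child containing its letter. By~\ref{T2}, it suffices to treat two cases.

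First, suppose that each $I_a$ is a union of consecutive whole children. Cut at the beginning of the range of its first child and at the end of the range of its last child. In a given zone, a position carries a letter of $I_a$ exactly when its label lies in a certain interval. Along the word, a label other than $m$ is followed by the same label or by the next one. So the labels in an interval of positions form a union of at most two intervals. This gives $O(r^4)$ traces in each zone.

Second, suppose that $I_a\subseteq E_a$ for distinct children $E_1,\dots,E_r$. Cut at both ends of their ranges. Whenever $E_b$ is a descendant of $E_a$, the letters of $I_a$ occupy consecutive leaves in the range of $E_b$, as in the preceding proof. Cut also at the first and last of these occurrences.

Fix a zone lying in the range of some of these children, and let $E_b$ be the deepest of them. For $a\ne b$, either $I_a$ does not occur in the zone, or it occupies exactly the leaf positions with one particular label. The labels of the leaf positions in an interval form a cyclic interval of $[m]$. This gives $O(r^2)$ traces in the zone.

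\medskip\noindent\emph{Chains.}
Let $I_a\subseteq C_a\setminus C_{a+1}$ for $a\in[r]$. After dropping the last interval, we may assume that all the $C_a$ are components. For each $a$, apply Lemma~\ref{lem:gaps} to $C_{a+1}$, $C_a$ and $I_a$. Cut at both ends of the range of $C_{a+1}$, and at the first position of the first gap of each class.

Let $J$ be an interval in a zone. Call $a$ \emph{settled} if $J$ contains a gap of $C_{a+1}$ from its beginning through its first special column of $C_a$. In this case the zone lies in the range of $C_{a+1}$ and meets gaps of only one class, which is not a single gap. So the zone determines whether a settled index belongs to the trace of $J$.

We may assume that some index is not settled. Let $b$ be the least such index, and put $C=C_{b+1}$. Then $J$ contains no whole gap of $C$. Therefore the letters of $C$ in $J$ lie in at most two special columns of $C$ and their gaps, and in one interval $J'\subseteq J$ within ordinary columns of $C$. By~\ref{W1} and~\ref{W2}, the special columns and gaps contribute at most two indices $a\ge b+2$ to the trace. It remains to describe the contribution of $J'$, which we may assume to be non-empty.

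For $a\ge b+1$, the own positions of $C_a$ form an initial segment of $J'$. This is clear for $a=b+1$. For larger $a$, the interval $J'$ contains neither the beginning of the range of $C_a$, which is a cut, nor the end of a gap of $C_a$, by~\ref{W3}. These segments decrease as $a$ grows. Let $s$ be the largest index for which the segment is all of $J'$, and $t$ the largest for which it is non-empty.
\begin{itemize}
\item If $b<a<s$, then $I_a$ does not occur in $J'$, because all letters of $J'$ lie in $C_s$.
\item If $s<a<t$, then $J'$ leaves the own columns of $C_{a+1}$, and later those of $C_a$. By~\ref{W1}, each exit is at the end of a special column. So $a$ is settled.
\item If $t\le r$, then $J'$ lies in one gap of $C_{t+1}$ or outside its range. By~\ref{W1} and~\ref{W2}, it contributes at most one index $a\ge t+2$.
\end{itemize}
Thus the trace of $J$ is determined by the zone, the numbers $b,s,t$, at most three further indices, and the membership of $b,b+1,s,t,t+1$. There are few possibilities.
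\end{proof}

Call a letter \emph{good} if it is neither first nor last in any of its columns. A \emph{link} of a set of letters is the stretch between two consecutive positions carrying letters of the set. A single letter has $N-1$ links.

\begin{lemma}\label{lem:links}
Let $W'$ be obtained from $W$ by permuting the letters within each column. Let $c$ be a good letter, and $I$ an interval of letters not containing $c$. In $W'$, the links of $c$ in which $I$ occurs form $O(1)$ intervals. If $I$ consists of all letters on one side of $c$, then it occurs in every link except possibly the last.
\end{lemma}

\begin{proof}
Let $D_\ell$ be the component of level $\ell$ containing $c$, and put $D_{-1}=\{c\}$. For $0\le i\le N-2$, link $i$ runs from a special column of $D_i$ to a special column of $D_{i+1}$. Let $I_\ell$ be the slice of $I$ in $D_\ell\setminus D_{\ell-1}$.

If $i>\ell$, then $I_\ell$ does not occur in link $i$. In $W$ this follows from~\ref{W2}. It remains true in $W'$, because the columns at the two ends of the link contain no other letter of $D_\ell$.

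If $i\le\ell-2$, then both ends of link $i$ are own positions of $D_{\ell-1}$. So $I_\ell$ occurs in the link exactly when it occurs in one of the gaps of $D_{\ell-1}$ contained in it. There is at least one such gap. Indeed, $c$ is not the first row of its special column in $D_i$, so link $i$ contains a whole leaf of $D_{i+1}$ with its gap, and~\ref{W3} applies if $i+1<\ell-1$. Lemma~\ref{lem:gaps} now shows that the links in which a given slice occurs form $O(1)$ intervals.

Finally, let $I_\ell$ be a full slice with $\ell\ge1$. As $c$ is good, the depth of $D_{\ell-1}$ in $D_\ell$ is neither the least nor the greatest. So $I_\ell$ meets every leaf of $D_\ell$ in the range of $D_{\ell-1}$. Hence it occurs in all links $i\le\ell-2$, and in no link $i>\ell$. The union of all full slices therefore occurs in an initial segment of the links and in at most two more. Both assertions follow, the second by taking $\ell=N-1$.
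\end{proof}

\section{Superexponential growth}\label{sec:lower}

In this section we prove Theorem~\ref{thm:perm}\ref{it:lower}. We define sets $\PP_k$ of permutations of $[n_k]$, starting with $n_0=2$ and with $\PP_0$ containing only the identity.

Given $\PP_k$, take the word $W$ from Section~\ref{sec:words} with $N=n_k$ and $F=8N^2$. Identify its alphabet with $[L]$ and put $n_{k+1}=LN$. A member of $\PP_{k+1}$ is obtained as follows.
\begin{enumerate}
\item For each $j$, either swap the letters in positions $2j-1$ and $2j$ or leave them. As all columns have even length, these are two different letters of one column. Call the result $W'$.
\item For each good letter $c$ choose $\pi_c\in\PP_k$. For every other letter let $\pi_c$ be the identity.
\item Replace the $i$th occurrence of $c$ in $W'$ by the value $(c-1)N+\pi_c(i)$.
\end{enumerate}

\begin{lemma}\label{lem:count}
We have $\log|\PP_k|\ge kn_k/4$.
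\end{lemma}

\begin{proof}
Put $h_k=\frac1{n_k}\log|\PP_k|$. There are at most $LN/F$ columns, so at most $2LN/F=L/(4N)$ letters are not good. Different choices give different permutations. Since $h_k\le N$, we get
\[h_{k+1}\ge\frac12+\Bigl(1-\frac1{4N}\Bigr)h_k\ge h_k+\frac14.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:dim}
All permutations in $\bigcup_k\PP_k$ have dimension $O(1)$.
\end{lemma}

\begin{proof}
We first note that the restriction of $W'$ to two letters has $O(1)$ runs. This holds for $W$ by Lemma~\ref{lem:runs}. A swap affects the restriction only if it exchanges these two letters, which can happen at no more than ten places.

The construction gives a hierarchy on the values, whose nodes we call blocks. The children of a block built by the three steps above are the intervals of $N$ values corresponding to its letters. A block on which we placed the identity has single values as children. Again we show that stars and chains have few traces.

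\medskip\noindent\emph{Stars.}
Restrict the permutation to the block containing the star. If this is an identity block, there are few traces. Otherwise, split each $I_a$ into an interval of whole children and parts of at most two children, and use~\ref{T2}.

For the intervals of whole children, we are counting traces in $W'$. An interval of $W'$ consists of complete pairs of positions and at most two further positions. So there are few traces, by Proposition~\ref{prop:W} and Lemma~\ref{lem:sauer}.

For parts of $r$ distinct children, note that the restriction of $W'$ to the corresponding $r$ letters has $O(r^2)$ runs. This remains true after deleting positions. Hence there are $O(r^4)$ traces.

\medskip\noindent\emph{Chains.}
Let $I_a\subseteq C_a\setminus C_{a+1}$. After dropping the last two intervals, we may assume that no $C_a$ is an identity block. Then every block on the path from $C_{a+1}$ up to a child of $C_a$ corresponds to a good letter.

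We claim that the links of $C_{a+1}$ in which $I_a$ occurs form $O(1)$ intervals. Slice $I_a$ along this path, and consider a slice in $D\setminus D'$. It consists of an interval of whole children of $D$ and parts of at most two more. By Lemma~\ref{lem:links} and the bound on runs, the links of $D'$ in which it occurs form $O(1)$ intervals. A full slice occurs in all links of $D'$ except possibly the last.

Each link of $C_{a+1}$ is made up of one or more consecutive links of $D'$ and the positions of $D'$ between them. So both statements also hold for the links of $C_{a+1}$. All non-empty slices but two are full, and the claim follows.

For each $a$, cut at the first and last occurrence of $C_{a+1}$. Cut also at every occurrence that separates a link containing $I_a$ from a link not containing it. This makes $O(r)$ cuts.

Let $J$ be an interval in a zone. If $J$ contains two occurrences of $C_{a+1}$, then it contains a whole link of $C_{a+1}$, and the zone determines whether $I_a$ occurs in $J$. Let $b$ be the least index for which $J$ contains at most one occurrence of $C_{b+1}$, if there is one. Then the trace of $J$ has at most one index greater than $b$. So the trace is determined by the zone, the number $b$, the membership of $b$, and at most one further index. There are few possibilities.
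\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perm}\ref{it:lower}]
Let $d_0\ge2$ be the bound from Lemma~\ref{lem:dim}, large enough to cover identity permutations as well. Fix $k$. For any $n$, form permutations of $[n]$ by placing $\lfloor n/n_k\rfloor$ members of $\PP_k$, followed by an identity, on successive intervals of positions and values.

These have dimension at most $2d_0+3$. Indeed, suppose that $I_1<\dots<I_r$ are shattered, and let $J$ have trace $\{1,r\}$. Let $B$ and $B'$ be summands containing an occurrence in $J$ of $I_1$ and of $I_r$, respectively. All summands strictly between $B$ and $B'$ lie in $J$. So $I_2,\dots,I_{r-1}$ lie in $B\cup B'$. At most $d_0$ of them lie in $B$, at most $d_0$ lie in $B'$, and at most one more meets both.

With $d=2d_0+3$, Lemma~\ref{lem:count} gives $\liminf_n\frac1n\log p_d(n)\ge k/4$. Since $k$ is arbitrary, the theorem follows.
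\end{proof}

\end{document}
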